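\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Smooth approximation on laminations]{Smooth approximation on
laminations by taking a maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75, 32U40, 57R30}

\begin{document}

\begin{abstract}
We give a short proof of Dujardin's theorem that a $C^1$ function on a Riemann
surface lamination in $\C^2$ can be approximated, with its leafwise
derivatives, by smooth functions of the ambient space. The approximant is a
regularized maximum of finitely many explicit functions, and the one estimate
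needed is Harnack's inequality. The derivatives converge uniformly, and the
proof applies unchanged to laminations by hypersurfaces in any dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Disjoint holomorphic graphs in a bidisk fit together continuously, but in
general not smoothly. The resulting lamination therefore carries two classes of
test functions: those that are smooth in the ambient space, and those that are
only $C^1$ along the leaves. Currents act on the first class, while their
transverse structure is detected by the second.

Dujardin \cite{Du} proved that the first class is dense in the second, with
convergence of the leafwise derivatives in $L^p$ for $p<\infty$. We give an
elementary proof of this theorem, in the following stronger form. The local
statement is Theorem~\ref{thm:approx}, and the class $C^1(\Lam)$ is defined in
\S\ref{ss:C1}.

\begin{mainthm}\label{thm:A}
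Let $\Lam$ be a lamination by complex hypersurfaces, embedded in an open set
$\Omega\subset\C^{d+1}$, $d\geq1$. Every $f\in C^1(\Lam)$ is a uniform limit on
$\Lam$ of functions in $C^\infty(\Omega)$ whose derivatives along the leaves
converge uniformly to those of $f$.
\end{mainthm}

As in \cite{Du}, approximation has a consequence for currents
(Theorem~\ref{thm:directed} and Corollary~\ref{cor:dominated}).

\begin{mainthm}\label{thm:B}
A positive closed current directed by such a lamination is uniformly laminar.
In particular, so is a positive closed current dominated by a uniformly laminar
one.
\end{mainthm}

For $d=1$ both statements are known, and we are aware of two approaches.
\begin{itemize}
\item[-] Dujardin \cite{Du} extends the lamination to $\D\times\C$ by
S{\l}odkowski's theorem \cite{Sl}, regularizes the Beltrami coefficient of the
holonomy, and concludes by the $L^p$ theory of the Beltrami equation. He obtains
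the $L^p$ form of Theorem~\ref{thm:A} and the second assertion of
Theorem~\ref{thm:B}. He leaves open the case of hypersurfaces in higher
dimension.
\item[-] Forn{\ae}ss, Wang and Wold \cite{FWW2} obtain uniform convergence of
the derivatives, and the first assertion of Theorem~\ref{thm:B}. They also start
from S{\l}odkowski's extension. They follow a fine square grid under the motion,
show that its cells remain quadrilaterals of controlled shape, interpolate in
each cell, and glue across the edges. In \cite{FWW1} they treat real laminations
of $\R^2$ and $\R^3$ with log-Lipschitz slopes, by interpolating between
consecutive leaves or by regularizing the tangent field and comparing flows.
\end{itemize}
We have not found the case $d\geq2$ in the literature.

The proof below does not extend or deform the lamination, uses no grid, and
needs no preliminary reduction to special functions $f$. If the leaves are the
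graphs $w=\varphi_\alpha(z)$, the approximant is, up to smoothing,
\[
F(z,w)=\max_{1\leq j\leq m}
\Big[f\big(z,\varphi_{\alpha_j}(z)\big)-\psi\big(w-\varphi_{\alpha_j}(z)\big)\Big].
\]
Here $\psi(t)$ is a slowly varying function of $\log\log(2/|t|)$, which vanishes
near $0$ and is large outside a small disk. By Harnack's inequality, the term
involving $\psi$ is almost constant along every leaf. The gradient of a
regularized maximum is a convex combination of the gradients of its entries, so
errors do not accumulate, however many entries there are and however they
overlap. This is why nothing has to be known about the transverse geometry.

The ingredients are classical. Lemma~\ref{lem:harnack} is the slope estimate on
which \cite{FWW2} also rests, and Harnack's inequality is applied to the same
function in \cite[\S1.1]{Du}. The $\log\log$ cutoff is familiar from potential
theory. Patching by maxima goes back to the lattice form of the
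Stone--Weierstrass theorem and to Richberg's regularization (see
\cite[I.5.E]{De}). The formula for $F$ is modelled on McShane's extension formula
\cite{Mc}; a related idea, penalizing displacements transverse to a flow in order
to build test functions, is used by Caravenna and Crippa \cite{CC}. Our
contribution is to combine these tools for the present problem.

\section{Holomorphic motions and currents}

\subsection{Holomorphic motions}\label{ss:motions}
Let $B$ be the unit ball of $\C^d$ and $\tau$ a compact subset of the unit disk
$\D$. A \emph{lamination by graphs} is a union $\Lam$ of pairwise disjoint graphs
\[
L_\alpha=\{(z,w)\in B\times\C:\ w=\varphi_\alpha(z)\},\qquad \alpha\in\tau,
\]
where $\varphi_\alpha:B\to\D$ is holomorphic and $\varphi_\alpha(0)=\alpha$. The
setting of \cite{Du} is the case $d=1$. Throughout, $\nabla$ is the real gradient
in the variable $z$.

\begin{lem}\label{lem:harnack}
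For $\alpha\neq\beta$ in $\tau$ and $z\in B$,
\[
\left|\nabla\log\log\frac{2}{|\varphi_\beta(z)-\varphi_\alpha(z)|}\right|
\leq\frac{2}{1-|z|}.
\]
\end{lem}

\begin{proof}
The function $k=\log(2/|\varphi_\beta-\varphi_\alpha|)$ is positive and
pluriharmonic. Let $v$ be a unit vector and $a=1-|z|$. Harnack's inequality for
$\zeta\mapsto k(z+\zeta v)$ on the disk $|\zeta|<a$ gives
$k(z+sv)\leq\frac{a+s}{a-s}\,k(z)$ for $0\leq s<a$. Take logarithms and
differentiate at $s=0$.
\end{proof}

Integrating along $[0,z]$ gives $k(z)\geq(1-|z|)^2\log(2/|\alpha-\beta|)$. Hence
$\varphi_\beta\to\varphi_\alpha$ locally uniformly when $\beta\to\alpha$. Since
$\tau$ is compact, $(z,\alpha)\mapsto(z,\varphi_\alpha(z))$ is then a
homeomorphism from $B\times\tau$ onto $\Lam$, and $\Lam$ is closed in
$B\times\C$. This is the continuity part of the $\lambda$-lemma of \cite{MSS}. We
use it to identify $\Lam$ with $B\times\tau$.

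An \emph{embedded lamination} in $\Omega$ is a closed subset of $\Omega$,
partitioned into immersed complex hypersurfaces, that is locally of this form.
That is, each of its points has a relative neighborhood which, in suitable
holomorphic coordinates, is a lamination by graphs contained in the leaves.

\subsection{Laminar and directed currents}\label{ss:currents}
This paragraph derives Theorem~\ref{thm:B} from the approximation theorem. It is
not used in Section~\ref{s:approx}.

Let $\Lam$ be a lamination by graphs. The currents
$\int_\tau[L_\alpha]\,d\mu(\alpha)$, where $\mu$ is a positive measure, are called
\emph{uniformly laminar}; so is any current that is locally of this form. Let
$\lambda$ be the continuous $(1,0)$-form on $\Lam$ equal to $dw-d\varphi_\alpha$
at the points of $L_\alpha$. A positive $(1,1)$-current $S$ in $B\times\C$ is
\emph{directed} by $\Lam$ if it is supported on $\Lam$ and $S\wedge\lambda=0$.

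In the coframe $(dz_1,\dots,dz_d,\lambda)$, a positive current supported on
$\Lam$ is given by a positive semidefinite Hermitian matrix of measures. It is
directed exactly when all entries vanish except the coefficient of
$i\lambda\wedge\bar\lambda$. Thus a directed current has the form
\begin{equation}\label{eq:directed}
\langle S,\phi\rangle=\int_{B\times\tau}\phi^\alpha(z)\,d\sigma(z,\alpha),
\end{equation}
where $\sigma$ is a positive Radon measure, $dV$ is the volume form of $B$, and
$\phi^\alpha\,dV$ is the pull-back of the test form $\phi$ by
$z\mapsto(z,\varphi_\alpha(z))$.

\begin{thm}\label{thm:directed}
A positive closed current $S$ directed by $\Lam$ is uniformly laminar.
\end{thm}

\begin{cor}\label{cor:dominated}
Let $T=\int_\tau[L_\alpha]\,d\mu(\alpha)$ and let $S$ be positive and closed. If
$S\leq T$, or if $S=hT$ with $h\in L^1_{\mathrm{loc}}(\|T\|)$, then $S$ is
uniformly laminar.
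\end{cor}

\begin{proof}
It suffices to see that $S$ is directed. This is clear if $S=hT$. If $S\leq T$,
the first $d$ diagonal entries of the matrix of $S$ vanish because those of $T$
do, and the off-diagonal entries then vanish by positivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
The argument is a variant of Sullivan's for smooth laminations \cite{Su}; compare
\cite{FWW2}. Let $x_1,\dots,x_{2d}$ be real coordinates on $B$, and $\omega_k$ a
constant form on $B$ with $dx_k\wedge\omega_k=dV$. Apply \eqref{eq:directed} to
$\phi=d(F\omega_k)$, where $F\in C_c^\infty(B\times\C)$. Since $S$ is closed,
\[
\int_{B\times\tau}\frac{\partial}{\partial x_k}
\big[F(z,\varphi_\alpha(z))\big]\,d\sigma(z,\alpha)=0.
\]
Let $\theta\in C(\tau)$ and $\rho\in C_c^\infty(B)$. Approximate the function
$\theta(\alpha)\rho(z)$ by Theorem~\ref{thm:approx}, and multiply the approximants
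by a fixed smooth cutoff equal to $1$ near its support. In the limit we get
\[
\int_{B\times\tau}\theta(\alpha)\,\frac{\partial\rho}{\partial x_k}(z)\,
d\sigma(z,\alpha)=0,\qquad 1\leq k\leq 2d.
\]
So the distribution $\rho\mapsto\int\theta\rho\,d\sigma$ on $B$ is a constant
$c(\theta)$. The functional $c$ is linear and positive, hence given by a positive
measure $\mu$ on $\tau$. Therefore $\sigma=dV\otimes\mu$, and \eqref{eq:directed}
reads $S=\int_\tau[L_\alpha]\,d\mu(\alpha)$.
\end{proof}

\begin{rmk}
The proof uses $S$ only near the support of $\theta\rho$. It therefore applies to
a current defined on an open set that meets $\Lam$ in $B_0\times\tau_0$, with
$B_0\subset B$ a ball and $\tau_0$ open in $\tau$: take $\rho\in C_c^\infty(B_0)$
and $\theta\in C_c(\tau_0)$. This gives Theorem~\ref{thm:B} for embedded
laminations.
\end{rmk}

\section{The approximation theorem}\label{s:approx}

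\subsection{The $C^1$ structure}\label{ss:C1}
Let $\Lam$ be a lamination by graphs. For a function $f$ defined on $\Lam$, or on
$B\times\C$, write
\[
f^\alpha(z)=f(z,\varphi_\alpha(z)).
\]
We say that $f\in C^1(\Lam)$ if each $f^\alpha$ is $C^1$ and both $f^\alpha(z)$ and
$\nabla f^\alpha(z)$ are continuous on $B\times\tau$. On an embedded lamination,
this is required in each chart. For $K\subset B$ compact, set
\[
\|f\|_K=\sup_{(z,\alpha)\in K\times\tau}
\big(|f^\alpha(z)|+|\nabla f^\alpha(z)|\big).
\]
For every $p$, the norm $\|f\|_{L^\infty}+\sup_L\|\nabla_Lf\|_{L^p}$ used in
\cite{Du}, taken over $K$, is at most a constant times $\|f\|_K$. So the next
theorem contains \cite[Th\'eor\`eme 2.3]{Du}.

\subsection{Approximation}

\begin{thm}\label{thm:approx}
For every $f\in C^1(\Lam)$ there is a sequence $F_n\in C^\infty(B\times\C)$ such
that $\|F_n-f\|_K\to0$ for every compact set $K\subset B$.
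\end{thm}

We use the standard regularized maximum \cite[Lemma I.5.18]{De}, and recall its
construction.

\begin{lem}\label{lem:max}
For $m\geq1$ and $\eps>0$ there is a smooth function $R:\R^m\to\R$ such that
\begin{itemize}
\item[(i)] $|R(t)-\max_i t_i|\leq\eps$;
\item[(ii)] $\partial_jR\geq0$ for all $j$, and $\sum_j\partial_jR=1$;
\item[(iii)] $\partial_jR(t)=0$ whenever $t_j<\max_i t_i-2\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R(t)$ be the average of $\max_i(t_i+s_i)$ against a smooth probability
density in $s$ supported in $[-\eps,\eps]^m$. Then (i) is clear. Property (ii)
holds because $R$ is nondecreasing in each variable and
$R(t_1+c,\dots,t_m+c)=R(t)+c$. On the open set described in (iii), the entry
$t_j+s_j$ is never the largest, so it can be deleted from the maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $f$ is real. Fix $K=\{|z|\leq r\}$ with $0<r<1$, and $\eps>0$.
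It is enough to find $F\in C^\infty(B\times\C)$ with $\|F-f\|_K\leq6\eps$.

\medskip
\noindent\emph{The scale.}
The function $f$ and its leafwise gradient are uniformly continuous on the
compact set $\Lam\cap(K\times\C)$. So there is $\delta\in(0,1)$ such that, for
$z\in K$ and $\alpha,\beta\in\tau$,
\begin{equation}\label{eq:delta}
|\varphi_\beta(z)-\varphi_\alpha(z)|<\delta\ \Longrightarrow\
|f^\beta(z)-f^\alpha(z)|\leq\eps\ \text{ and }\
|\nabla f^\beta(z)-\nabla f^\alpha(z)|\leq\eps.
\end{equation}
Put $M=2\sup_{K\times\tau}|f^\alpha(z)|+6\eps$.

\medskip
\noindent\emph{The cutoff.}
Let $\ell(t)=\log\log(2/|t|)$ for $t\in\C$, $0<|t|<2$. Choose a smooth function
$\chi:\R\to[0,M]$ that equals $M$ on $(-\infty,\ell(\delta)]$, vanishes near
$+\infty$, and decreases so slowly that $|\chi'|\leq\eps(1-r)/2$. Since
$\ell(t)\to+\infty$ as $t\to0$, the function $\chi\circ\ell$ extends to a smooth
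function $\psi:\C\to[0,M]$ such that, for some $\eta\in(0,\delta)$,
\[
\psi(t)=0\ \text{ if }|t|\leq\eta,\qquad \psi(t)=M\ \text{ if }|t|\geq\delta.
\]
By Lemma~\ref{lem:harnack} (and trivially if $\alpha=\beta$),
\begin{equation}\label{eq:psi}
\big|\nabla\big[\psi(\varphi_\beta-\varphi_\alpha)\big]\big|\leq\eps
\quad\text{on $K$, for all }\alpha,\beta\in\tau.
\end{equation}

\medskip
\noindent\emph{The approximant.}
By compactness of $\tau$, there are $\alpha_1,\dots,\alpha_m\in\tau$ such that
every $\varphi_\beta$ is within $\eta$ of some $\varphi_{\alpha_j}$ on $K$. By
mollification, choose real functions $g_j\in C^\infty(B)$ with
$|g_j-f^{\alpha_j}|\leq\eps$ and $|\nabla g_j-\nabla f^{\alpha_j}|\leq\eps$ on $K$.
With $R$ as in Lemma~\ref{lem:max}, set
\[
u_j(z,w)=g_j(z)-\psi\big(w-\varphi_{\alpha_j}(z)\big),\qquad
F=R(u_1,\dots,u_m).
\]
These functions are smooth on $B\times\C$.

\medskip
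\noindent\emph{The estimates.}
Fix $z\in K$ and $\beta\in\tau$; all functions below are evaluated at $z$. We have
$u_j^\beta=g_j-\psi(\varphi_\beta-\varphi_{\alpha_j})$. Call the index $j$
\emph{near} if $|\varphi_\beta-\varphi_{\alpha_j}|<\delta$, and \emph{far}
otherwise.
\begin{itemize}
\item[(a)] If $j$ is near, \eqref{eq:delta} gives $|g_j-f^\beta|\leq2\eps$ and
$|\nabla g_j-\nabla f^\beta|\leq2\eps$. By $\psi\geq0$ and \eqref{eq:psi},
\[
u_j^\beta\leq f^\beta+2\eps\qquad\text{and}\qquad
|\nabla u_j^\beta-\nabla f^\beta|\leq3\eps.
\]
\item[(b)] Some $j$ satisfies $|\varphi_\beta-\varphi_{\alpha_j}|\leq\eta$. This
index is near, and $u_j^\beta=g_j\geq f^\beta-2\eps$.
\item[(c)] If $j$ is far, then $u_j^\beta=g_j-M\leq f^\beta-5\eps$ by the choice
of $M$.
\end{itemize}
Together these give $|\max_j u_j^\beta-f^\beta|\leq2\eps$, so
$|F^\beta-f^\beta|\leq3\eps$ by (i). By (b) and (c), each far entry is at least
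$3\eps$ below the maximum. Hence, by (ii) and (iii),
\[
\nabla F^\beta=\sum_j\partial_jR(u_1^\beta,\dots,u_m^\beta)\,\nabla u_j^\beta
\]
is a convex combination of the vectors $\nabla u_j^\beta$ with $j$ near. By (a),
$|\nabla F^\beta-\nabla f^\beta|\leq3\eps$. Thus $\|F-f\|_K\leq6\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take a locally finite family of functions $\rho_i\in C_c^\infty(\Omega)$,
$i\geq1$, with sum $1$ on $\Lam$, each supported in a coordinate chart in which
$\Lam\cap\operatorname{supp}\rho_i$ lies in one lamination by graphs. Let
$\eps>0$. By Theorem~\ref{thm:approx} and the Leibniz rule, there is a function
$F_i$, smooth near $\operatorname{supp}\rho_i$, such that $\rho_i(F_i-f)$ and its
leafwise gradient are bounded by $2^{-i}\eps$ on $\Lam$. Then
$F=\sum_i\rho_iF_i$ is smooth on $\Omega$, and $F-f=\sum_i\rho_i(F_i-f)$ is bounded
by $\eps$ on $\Lam$, as is its leafwise gradient.
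\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:approx} works for any compact family of disjoint
smooth real graphs, of any dimension and codimension, satisfying Osgood's
condition
\[
|\nabla(\varphi_\beta-\varphi_\alpha)|\leq\omega(|\varphi_\beta-\varphi_\alpha|),
\qquad \int_0^1\frac{ds}{\omega(s)}=\infty,
\]
with $\omega$ smooth and positive on $(0,\infty)$. One simply takes
$\ell(t)=\int_{|t|}^1ds/\omega(s)$. Some condition of this kind is needed:
\cite{FWW2} gives a lamination by holomorphic curves in $\C^3$ for which
approximation fails.
\end{rmk}

\end{document}
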